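\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\cal N}}
\begin{document}
\begin{center}
{\LARGE Instability by linear approximation for time scale systems: exact criteria.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask when a nonautonomous linear system stays unstable under every nonlinear perturbation with $|f(t,x)|\le\delta|x|$. We introduce exponents, computed from singular value decompositions of the Cauchy matrix, that do for instability what the central upper exponent does for stability. For uniform stability we obtain a necessary and sufficient condition in every dimension. For Lyapunov stability we obtain one for all planar systems, for almost periodic and stationary systems of any dimension, and for all systems if the perturbation is odd. The results cover differential equations, difference equations and all time scales with bounded gaps. Instability comes from the Borsuk--Ulam theorem, and an explicit construction shows that the resulting bound is attained.
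\end{abstract}

\section{Introduction}

The subject of this paper is the instability half of Lyapunov's first method. We work on a time scale [1], so that differential equations, difference equations and numerical schemes with a variable step are treated together. Given a linear system $x^\Delta={\cal A}(t)x$, we want to know whether the zero solution of $x^\Delta={\cal A}(t)x+f(t,x)$ is unstable for \emph{every} $f$ with $|f(t,x)|\le\delta|x|$, provided that $\delta$ is small.

The corresponding question on stability was answered long ago. Vinograd [2] introduced the central upper exponent and showed that its negativity is sufficient, see also [3]. Millionshchikov [4] proved that this exponent is attained. Kryzhevich and Nazarov [5] carried this theory to time scales. They also asked for an instability theorem in the spirit of Chetaev [6], and proved one for constant matrices whose eigenvalues satisfy certain inequalities at all large times [5, Theorem 7.12].

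The known conditions for instability are only sufficient. They require a positive lower central exponent [3], a spectral gap with an expanding part [7], or a Chetaev function. Positive Lyapunov exponents are an unreliable guide, as the Perron and anti-Perron effects show [8, 9]. Sergeev [10] and Bondarev [11] compared the classes of linear approximations that guarantee various kinds of stability and instability. The autonomous problem in infinite dimension is discussed in [12]. For \emph{linear} perturbations the threshold is the minimal exponent, computed by Izobov [13] in the plane and studied by Sergeev [14] in dimension three. The nonlinear threshold is a different number, see Example 4.7.

As far as we know, the following questions were open even for planar differential equations.

\begin{enumerate}
\item Which quantity is the counterpart of the central upper exponent for instability?
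\item Is there a condition on the Cauchy matrix that is necessary and sufficient for instability by first approximation?
\item For a constant matrix on a time scale, how does the answer depend on the eigenvalues and the graininess?
\end{enumerate}

The difficulty is topological. A small perturbation can keep any single solution in the most contracting direction. A continuous perturbation cannot do this to all solutions at once, because they enclose the origin. One has to find out how much growth is forced on the worst solution.

The answer is a maximum over what we call routes. We cut time into long blocks and choose one singular value of the Cauchy matrix in each block. Making a solution grow at the chosen rates takes a certain number of scalar equations on its initial point, and the sphere $S^{n-1}$ allows $n-1$ equations. The best growth rate within this budget is the exponent $\kappa({\cal A})$. Its uniform version is $\beta({\cal A})$.

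Our first objective is to show that this growth is unavoidable. The second, and harder, one is to construct a perturbation under which no solution grows faster. Together they give the following criteria (Theorem 4.4).

\begin{itemize}
\item No small perturbation makes the zero solution uniformly stable if and only if $\beta({\cal A})>0$.
\item The zero solution is unstable under all small odd perturbations if and only if $\kappa({\cal A})>0$.
\item The word ``odd'' can be dropped for planar, almost periodic and stationary systems.
\end{itemize}

One case remains open: Lyapunov stability of a general system with $n\ge3$ under perturbations without symmetry. There we only place the threshold between two explicit exponents. Example 7.3 shows that symmetry does matter in this case.

Several of our tools have classical sources. Lower bounds through the Borsuk--Ulam theorem come from the theory of widths [15], and the cone estimate of Section 5 is of the kind used in the avalanche principle [16]. Tiny perturbations that are amplified later are Millionshchikov's device [4]. The exchange of directions in the absence of domination is central to the work of Bochi and Viana [17]. Our dead zone map is a smooth form of soft thresholding [18].

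Sections 2 and 3 fix the setting. In Section 4 we define the exponents, state the main theorems and give examples. Section 5 contains the lower bound and Section 6 the construction. The main theorems are proved in Section 7. A lemma from linear algebra is proved in the Appendix.

\section{Time scale analysis}

We write $|\cdot|$ for the Euclidean norm and the operator norm, $\Id$ for the identity matrix, and $[p]=\{1,\dots,p\}$, with $[0]=\emptyset$. The basic facts on time scales can be found in [1].\medskip

\noindent\textbf{Definition 2.1.} In this paper a \emph{time scale} is a closed unbounded set $\TT\subset[0,\infty)$ containing $0$. Put $\sigma(t)=\inf\{s\in\TT:s>t\}$ and $\mu(t)=\sigma(t)-t$. The derivative $x^\Delta(t)$ is $(x(\sigma(t))-x(t))/\mu(t)$ if $\mu(t)>0$, and the usual derivative along $\TT$ otherwise. A function is \emph{rd-continuous} if it is continuous at the points where $\mu=0$ and has finite left limits.\medskip

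We consider the systems
$$x^\Delta={\cal A}(t)x,\qquad x\in\RR^n, \eqno (2.1)$$
$$x^\Delta={\cal A}(t)x+f(t,x). \eqno (2.2)$$
Two assumptions hold throughout. The time scale is \emph{syndetic}, that is, $\mu^*:=\sup\mu<\infty$. The real matrix ${\cal A}$ is rd-continuous, bounded and \emph{uniformly regressive}, that is, $(\Id+\mu(t){\cal A}(t))^{-1}$ exists and is bounded. For $\TT=[0,\infty)$ this just means that ${\cal A}$ is continuous and bounded. The Cauchy matrix of $(2.1)$ is denoted by $\Phi(t,s)$.\medskip

\noindent\textbf{Definition 2.2.} The class $\NN_\delta$ consists of the maps $f:\TT\times\RR^n\to\RR^n$ such that
\begin{enumerate}
\item $|f(t,x)|\le\delta|x|$;
\item $f$ is locally Lipschitz in $x$, uniformly on bounded sets of $t$;
\item $f(t,x(t))$ is rd-continuous for every continuous $x(\cdot)$.
\end{enumerate}
We call $f$ \emph{odd} if $f(t,-x)=-f(t,x)$, and \emph{homogeneous} if $f(t,cx)=cf(t,x)$ for all $c\in\RR$.\medskip

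A perturbation that satisfies the first condition only near $x=0$ is brought into this class by a radial cut-off. This affects neither stability nor oddness.

For $f\in\NN_\delta$ the solution $x(t,s,\xi)$ with $x(s)=\xi$ exists for all $t\ge s$, is unique and depends continuously on $\xi$. A nonzero solution also solves the linear system with the matrix ${\cal A}+f(t,x)x^T/|x|^2$. Hence there are $\delta_0\in(0,1]$ and $c_0$ such that for $f\in\NN_{\delta_0}$
$$e^{-c_0(t-s)}|x(s)|\le|x(t)|\le e^{c_0(t-s)}|x(s)|,\qquad t\ge s. \eqno (2.3)$$
We always take $\delta\le\delta_0$. Variation of constants gives
$$x(t)=\Phi(t,s)(x(s)+e),\qquad |e|\le c\,\delta|x(s)|, \eqno (2.4)$$
where $c$ depends only on ${\cal A}$ and on an upper bound for $t-s$.

\section{Types of stability}

\noindent\textbf{Definition 3.1.} The zero solution of $(2.2)$ is \emph{stable} if for all $s\in\TT$ and $\varepsilon>0$ there is $\rho>0$ such that $|\xi|<\rho$ implies $|x(t,s,\xi)|<\varepsilon$ for all $t\ge s$. It is \emph{uniformly stable} if $\rho$ can be chosen independently of $s$. It is \emph{asymptotically stable} if it is stable and the solutions with small $\xi$ tend to zero.\medskip

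\noindent\textbf{Definition 3.2.} System $(2.1)$ is \emph{unstable by first approximation} if there is $\delta>0$ such that the zero solution of $(2.2)$ is unstable for every $f\in\NN_\delta$.\medskip

We measure the growth of the perturbed system by
$$m_f(t,s)=\sup_{\xi\ne0}\frac{|x(t,s,\xi)|}{|\xi|},$$
$$\lambda(f)=\limsup_{t\to\infty}\frac{\log m_f(t,0)}{t},\qquad
\lambda^*(f)=\limsup_{t-s\to\infty}\frac{\log m_f(t,s)}{t-s}.$$
If $\lambda^*(f)<0$, the zero solution is uniformly exponentially stable. If the solution maps $\xi\mapsto x(t,s,\xi)$ are bijective, then $m_f(t,s)\le e^{c_0s}m_f(t,0)$, so $\lambda(f)<0$ implies exponential stability for every initial time.\medskip

\noindent\textbf{Lemma 3.3.} \emph{Let $f\in\NN_\delta$ be homogeneous and $\gamma>0$. There is a homogeneous $\widetilde f\in\NN_{\delta+c\gamma}$, with $c$ depending only on ${\cal A}$ and $\mu^*$, such that $m_{\widetilde f}(t,s)=e^{-\gamma(t-s)}m_f(t,s)$.}\medskip

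\noindent\textbf{Proof.} If $x$ solves $(2.2)$, then $y=e^{-\gamma t}x$ solves the system with the perturbation
$$\widetilde f(t,y)=f(t,y)+\frac{e^{-\gamma\mu}-1}{\mu}\big(y+\mu{\cal A}y+\mu f(t,y)\big).$$
The fraction is read as $-\gamma$ when $\mu=0$, and its modulus is at most $\gamma$. \hfill$\square$

\section{Exponents of instability}

\noindent\textbf{Definition 4.1.} A \emph{grid} is an unbounded sequence $0=t_0<t_1<\dots$ in $\TT$ together with \emph{tolerances} $\theta_k\in(0,1/10]$. The $k$-th \emph{block} is $[t_k,t_{k+1}]$. Let $s_k(1)\ge\dots\ge s_k(n)$ be the singular values of $G_k=\Phi(t_{k+1},t_k)$. An index $p\in[n]$ is \emph{separated} in the $k$-th block if $p=n$ or
$$s_k(p+1)\le\theta_k^2\theta_{k+1}^2\,s_k(p).$$
For such $p$, let $V_k^p$ be the span of the first $p$ right singular vectors of $G_k$, and let $U_k^p=G_kV_k^p$.

Let $q$ be separated in block $k-1$ and $p$ in block $k$. The \emph{defect} $d_k(q,p)$ is $q$ minus the number of singular values of the orthogonal projection $U_{k-1}^q\to V_k^p$ that are not less than $\theta_k$.\medskip

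Equivalently, $d_k(q,p)$ is the largest dimension of a subspace of $U_{k-1}^q$ on which this projection shortens every nonzero vector by a factor less than $\theta_k$. It counts the directions that were among the $q$ fastest and have dropped out of the $p$ fastest. The defect is nondecreasing in $q$, and
$$d_k(q,p)\ge q-p,\qquad d_k(n,p)=n-p,\qquad d_k(q,n)=0. \eqno (4.1)$$

\noindent\textbf{Definition 4.2.} A \emph{route} is a sequence $p_l,\dots,p_{k-1}$ in which each $p_i$ is separated in block $i$. Its \emph{weight} and \emph{cost} are
$$\prod_{i=l}^{k-1}s_i(p_i)\qquad\mbox{and}\qquad (n-p_l)+\sum_{i=l+1}^{k-1}d_i(p_{i-1},p_i).$$
By $(4.1)$ the cost is at least $n-p_{k-1}$.
\begin{itemize}
\item A route is \emph{admissible} if its cost is at most $n-1$.
\item An admissible route is \emph{simple} if all its defects vanish, or if the part $p_l,\dots,p_m$ that precedes its last nonzero defect has cost exactly $n-p_m$.
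\item A \emph{$p$-run} is a constant route $p,\dots,p$ with zero defects.
\end{itemize}
Let $S(l,k)$ and $S^-(l,k)$ be the largest weights of admissible and of simple routes on the blocks $l,\dots,k-1$.\medskip

Runs are finite pieces of a dominated (integrally separated) splitting, compare [19].\medskip

\noindent\textbf{Definition 4.3.} For $\theta\in(0,1/10]$ and an integer $T>\mu^*$, take the grid $t_k=\min(\TT\cap[kT,\infty))$, $\theta_k=\theta$. Let $B(N)$ be the supremum of the weights of all runs of $N$ blocks. Put
$$\kappa_{\theta,T}=\limsup_{k\to\infty}\frac{\log S(0,k)}{kT},\qquad
\kappa^-_{\theta,T}=\limsup_{k\to\infty}\frac{\log S^-(0,k)}{kT},$$
$$\beta_{\theta,T}=\limsup_{N\to\infty}\frac{\log B(N)}{NT}.$$
The \emph{exponent of instability} is
$$\kappa({\cal A})=\sup_\theta\,\limsup_{T\to\infty}\kappa_{\theta,T}.$$
The exponents $\kappa^-({\cal A})$ and $\beta({\cal A})$ are defined in the same way.\medskip

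The constant route $p_i=n$ is simple and yields the lower central exponent. The product of the $s_i(1)$ yields the central upper exponent. Thus $\kappa^-$ and $\kappa$ lie between these two. The maximum $S(0,k)$ can be computed recursively in $k$, by keeping track of the last index and of the cost.\medskip

\noindent\textbf{Theorem 4.4.} \emph{
\begin{itemize}
\item[$(a)$] There is $\delta>0$ such that the zero solution of $(2.2)$ fails to be uniformly stable for every $f\in\NN_\delta$ if and only if $\beta({\cal A})>0$.
\item[$(b)$] There is $\delta>0$ such that the zero solution of $(2.2)$ is unstable for every odd $f\in\NN_\delta$ if and only if $\kappa({\cal A})>0$.
\item[$(c)$] System $(2.1)$ is unstable by first approximation if $\kappa^-({\cal A})>0$, and only if $\kappa({\cal A})>0$.
\item[$(d)$] The equality $\kappa^-({\cal A})=\kappa({\cal A})$ holds if $n\le2$. If $\TT$ is the half-line or the set of nonnegative integers, it holds in every dimension for almost periodic ${\cal A}$, and for almost every realization of a stationary process ${\cal A}$. In these cases $(2.1)$ is unstable by first approximation if and only if $\kappa({\cal A})>0$.
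\end{itemize}}

The stabilizing perturbation can also be taken of higher order than $|x|$.\medskip

\noindent\textbf{Theorem 4.5.} \emph{If $\kappa({\cal A})<0$, there is an odd $f$, infinitely differentiable in $x$, such that
$$\sup_{t\in\TT}|f(t,x)|=o(|x|)\qquad\mbox{as}\quad x\to0$$
and the zero solution of $(2.2)$ is asymptotically stable.}\medskip

Both theorems are proved in Section 7.\medskip

\noindent\textbf{Remark 4.6.} Let ${\cal A}$ be constant and diagonalizable over $\mathbb C$. After a constant change of variables it is normal. The numbers $s_k(i)$ are then the moduli of the solutions of $z^\Delta=\lambda z$, $z(t_k)=1$, at $t_{k+1}$, where $\lambda$ runs over the eigenvalues. The defect $d_k(q,p)$ is the number of eigenvalues that are among the $q$ fastest in block $k-1$ and not among the $p$ fastest in block $k$. So the criteria involve only the eigenvalues and the graininess.\medskip

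In the plane, an admissible route takes the value $1$ on at most one run and the value $2$ elsewhere. This makes examples easy to compute.\medskip

\noindent\textbf{Example 4.7.} Let ${\cal A}=\mathrm{diag}(-1,-2)$. Let $\TT$ be a discrete set made of consecutive cycles. The $j$-th cycle has $j$ steps of length $0.45$, then $j$ steps of length $0.9$, then $5j$ steps of length $3$, so its length is $16.35\,j$. The moduli of the multipliers in one step are $(0.55,\,0.1)$, $(0.1,\,0.8)$ and $(2,\,5)$ respectively. Both Lyapunov exponents are positive: they equal $\log1.76/16.35$ and $\log250/16.35$.

The faster coordinate changes in every cycle, so the $1$-runs before time $t$ have length $O(\sqrt t)$ and are negligible. The smaller multipliers give $0.1\cdot0.1\cdot2^5=0.32$, whence
$$\kappa({\cal A})=\log0.32/16.35<0.$$
Thus every nonzero solution of the linear system grows exponentially, and yet a perturbation of order $o(|x|)$ makes the origin asymptotically stable. No small linear perturbation can do this, since $|\det\Phi(t,0)|$ grows exponentially.\medskip

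\noindent\textbf{Example 4.8.} Let $Q>1$ and consider $x(t+1)=\mathrm{diag}(e^{c(t)},e^{-c(t)})x(t)$, where $c(t)=(-1)^j$ for $Q^j\le t<Q^{j+1}$. Both Lyapunov exponents equal $(Q-1)/(Q+1)$, and the lower central exponent is $-1$. The best route takes the value $1$ on the last interval $[Q^j,Q^{j+1}]$, which gives $\kappa=1-2/Q$. The system is unstable by first approximation exactly when $Q>2$.

\section{Instability. Borsuk--Ulam approach}

\noindent\textbf{Theorem 5.1.} \emph{Fix a grid and $l<k$. There is $\delta>0$, depending only on ${\cal A}$, on a lower bound for $\theta_l,\dots,\theta_{k-1}$ and on an upper bound for the lengths of the blocks $l,\dots,k-1$, with the following property. For every odd $f\in\NN_\delta$ and every $\rho>0$ there is $\xi$ with $|\xi|=\rho$ and
$$|x(t_k,t_l,\xi)|\ge\rho\,S(l,k)\prod_{i=l}^{k-1}\frac{\theta_i}4. \eqno (5.1)$$
For arbitrary $f\in\NN_\delta$ the same holds with $S^-(l,k)$ in place of $S(l,k)$.}\medskip

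\noindent\textbf{Proof.} Write $x_i=x(t_i,t_l,\xi)$. By $(2.4)$ we can choose $\delta$ so that
$$x_{i+1}=G_i(x_i+e_i),\qquad |e_i|\le\theta_i|x_i|/4.$$
Fix an admissible route. Let $\Pi_i$ be the orthogonal projection onto $V_i^{p_i}$. For $i>l$ choose a subspace $Z_i\subset U_{i-1}^{p_{i-1}}$ of dimension $d_i(p_{i-1},p_i)$ such that $|\Pi_iv|\ge\theta_i|v|$ for all $v\in U_{i-1}^{p_{i-1}}$ orthogonal to $Z_i$. We impose the conditions
$$x_l\in V_l^{p_l},\qquad x_i\perp Z_i\quad(l<i<k). \eqno (5.2)$$
These are scalar equations on $\xi$, and their number is the cost of the route.\medskip

\noindent\textbf{1.} \emph{The equations force growth.} We show by induction that $(5.2)$ implies $|\Pi_ix_i|\ge\theta_i|x_i|/2$. This is clear for $i=l$. Assume it for some $i$, and write $x_{i+1}=x'+x''$ with $x'\in U_i^{p_i}$ and $x''\perp U_i^{p_i}$. Then
$$|x'|\ge\frac{\theta_i}4s_i(p_i)|x_i|,\qquad
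|x''|\le2\theta_i^2\theta_{i+1}^2s_i(p_i)|x_i|\le\frac{\theta_{i+1}}{10}|x'|. \eqno (5.3)$$
If $x_{i+1}\perp Z_{i+1}$, then $x'\perp Z_{i+1}$. Therefore
$$|\Pi_{i+1}x_{i+1}|\ge0.9\,\theta_{i+1}|x'|\ge\theta_{i+1}|x_{i+1}|/2,$$
which completes the induction. Multiplying the first inequalities in $(5.3)$, we get $(5.1)$ with the weight of the route in place of $S(l,k)$.\medskip

\noindent\textbf{2.} \emph{Odd perturbations.} If $f$ is odd, then $(5.2)$ is a system of at most $n-1$ odd continuous equations on the sphere $|\xi|=\rho$. It has a solution by the Borsuk--Ulam theorem.\medskip

\noindent\textbf{3.} \emph{Arbitrary perturbations.} Let the route be simple. If all its defects vanish, any $\xi\in V_l^{p_l}$ satisfies $(5.2)$. Otherwise let $d_{m+1}(p_m,p_{m+1})$ be the last nonzero defect. Exactly $n-p_m$ of the equations $(5.2)$ have $i\le m$. Let $F(\xi)\in\RR^{n-p_m}\times U_m^{p_m}$ consist of their left-hand sides and of the orthogonal projection of $x_{m+1}$ onto $U_m^{p_m}$.

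By $(5.3)$, $F(\xi)\ne0$ for $\xi\ne0$. This stays true when $f$ is replaced by $\tau f$, $0\le\tau\le1$. For $\tau=0$ the map $F$ is a linear isomorphism. Hence $F/|F|$ has degree $\pm1$ on the sphere $|\xi|=\rho$ and is onto. Admissibility gives $\dim Z_{m+1}<p_m$, so there is a unit vector $v\in U_m^{p_m}$ orthogonal to $Z_{m+1}$. Any $\xi$ with $F(\xi)/|F(\xi)|=(0,v)$ satisfies $(5.2)$. \hfill$\square$

\section{Stabilization via dead zones}

The next theorem says that admissible routes are the only obstruction.\medskip

\noindent\textbf{Theorem 6.1.} \emph{There are $\bar\theta>0$, a function $\varepsilon(\theta)$ tending to $0$ as $\theta\to0$, and functions $T(\theta,\theta')$, $C(\theta,\theta')\ge1$ with the following property. Suppose that a grid satisfies $\theta_k\le\bar\theta$ and $t_{k+1}-t_k\ge T(\theta_k,\theta_{k+1})$ for all $k$. Then there is a homogeneous $f\in\NN_{\delta_0}$, infinitely differentiable in $x\ne0$ and with bijective solution maps, such that
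$$|f(t,x)|\le\varepsilon(\theta_k)|x|\quad\mbox{for}\quad t_k\le t<t_{k+1},$$
$$m_f(t_k,t_l)\le S(l,k)\prod_{i=l}^{k-1}C(\theta_i,\theta_{i+1})\quad\mbox{for all}\quad l<k. \eqno (6.1)$$}

It is essential that $C$ does not depend on the lengths of the blocks.

The perturbation has two parts. A linear part turns every coordinate subspace, as far as this is possible, towards the slow directions of the next block. A nonlinear part then erases all coordinates that are small compared with the norm. We need four lemmas.

By an \emph{$\varepsilon$-map} we mean the time-one map of an equation $dx/d\tau=v(\tau,x)$, where $v$ is homogeneous in $x$, is $C^\infty$ for $x\ne0$, and satisfies $|v|\le\varepsilon|x|$. A matrix $\Id+E$ with $|E|\le1/2$ is a $2|E|$-map. Conjugation by a matrix multiplies $\varepsilon$ by at most its condition number. A composition of four $\varepsilon$-maps is an $8\varepsilon$-map.\medskip

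\noindent\textbf{Lemma 6.2.} \emph{Let $s,s'\in\TT$, $1\le s'-s\le1+\mu^*$, and let $g$ be an $\varepsilon$-map, $\varepsilon\le1$. There is a homogeneous perturbation $f$ on $[s,s')\cap\TT$ such that $|f|\le c_1\varepsilon|x|$ and
$$x(s',s,\xi)=\Phi(s',s)g(\xi).$$
Here $c_1$ depends only on ${\cal A}$ and $\mu^*$. The map $f$ is $C^\infty$ in $x\ne0$, and its solution maps are bijective. Such perturbations on disjoint intervals, extended by zero, form a perturbation of the kind described in Definition 2.2.}\medskip

\noindent\textbf{Proof.} Let $g_\tau$ be the isotopy generated by $v$. Take a smooth $h:\RR\to[0,1]$ that equals $0$ near $s$ and $1$ near $s'$, with $|h'|\le2$. Put $u(t,\xi)=g_{h(t)}(\xi)$. The curves $x(t)=\Phi(t,s)u(t,\xi)$ satisfy
$$x^\Delta={\cal A}x+\Phi(\sigma(t),s)u^\Delta(t,\xi),\qquad
u^\Delta(t,\xi)=\int_0^1\partial_tu(t+r\mu(t),\xi)\,dr.$$
For fixed $t$ the map $\xi\mapsto x(t)$ is a homogeneous diffeomorphism of $\RR^n\setminus\{0\}$, and $|x(t)|$ is comparable with $|\xi|$. Define $f(t,x)$ as the last term of the equation, with $\xi$ expressed through $x$. The bound on $f$ follows, and the integral formula gives rd-continuity. Since $h$ is constant near $s$ and $s'$, rd-continuity also holds at the endpoints. \hfill$\square$\medskip

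\noindent\textbf{Lemma 6.3 (dead zone).} \emph{Let $0<\varepsilon\le1/(20\sqrt n)$ and $\eta>0$. There is a $2\sqrt n\,\varepsilon$-map $g$ such that $|g(y)_i|\le|y_i|$ for all $i$, and
$$|y_i|\le\varepsilon|y|\quad\Longrightarrow\quad|g(y)_i|\le\eta|y|.$$}

\noindent\textbf{Proof.} Take $v_i=-2\varepsilon|y|\tanh(y_i/(\eta|y|))$. Along a solution each $|y_i(\tau)|$ is nonincreasing, and $|y(\tau)|\ge0.9|y(0)|$ for $\tau\le1$. If $|y_i(1)|>\eta|y(0)|$, then $|y_i|$ decreases on $[0,1]$ with speed at least $1.8\,\varepsilon|y(0)|\tanh1>\varepsilon|y(0)|$. Hence $|y_i(0)|>\varepsilon|y(0)|$. \hfill$\square$\medskip

Denote by $R[p,q]$ the upper left $p\times q$ corner of a matrix $R$.\medskip

\noindent\textbf{Lemma 6.4.} \emph{For every sufficiently small $\theta$ there is a finite set ${\cal R}_\theta\subset O(n)$ with the following property. For each $R\in O(n)$ there is $R^0\in{\cal R}_\theta$ such that $|R-R^0|\le\varepsilon_1(\theta)$ and, for all $p,q$, the corner $R[p,q]$ has at least $\mathrm{rank}\,R^0[p,q]$ singular values not less than $\theta$. Here $\varepsilon_1(\theta)\to0$ as $\theta\to0$.}\medskip

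\noindent\textbf{Proof.} For $R^0\in O(n)$ let $2r(R^0)$ be the least nonzero singular value of its corners. Given $\varepsilon>0$, cover $O(n)$ by finitely many balls with centers $R^0$ and radii $\min(\varepsilon,r(R^0))$. These centers serve for every $\theta\le\min r(R^0)$, with $\varepsilon_1(\theta)=\varepsilon$. Now let $\varepsilon$ run through a sequence tending to zero. \hfill$\square$\medskip

For a permutation $\pi$ with matrix $P$, where $Pe_i=e_{\pi(i)}$, put
$$d^0(q,p)=\#\{i\le q:\ \pi(i)>p\}.$$
The following lemma provides the linear part of the perturbation. It is proved in the Appendix.\medskip

\noindent\textbf{Lemma 6.5.} \emph{Let $L$ be an invertible lower triangular matrix, $W$ an invertible upper triangular matrix, $P$ a permutation matrix, and $\varepsilon,\Gamma>0$. There are $N$ and $C$ with the following property. For every $a=\mathrm{diag}(a_1,\dots,a_n)$ with $a_1\ge\dots\ge a_n$ and all invertible matrices $S_1,\dots,S_N$, there are matrices $K,K',E_1,\dots,E_N$ with $|K-\Id|,|K'-\Id|,|E_i|\le\varepsilon$ such that
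$$X=PK'We^{a/2}Me^{a/2}LKe^{-a},$$
$$M=S_N^{-1}(\Id+E_N)S_N\cdots S_1^{-1}(\Id+E_1)S_1,$$
satisfies $|X|\le C$, and to every $I\subset[n]$ there corresponds $J\subset[n]$ such that
\begin{itemize}
\item[$(i)$] $|(Xw)_i|\le\frac\varepsilon2|Xw|$ for all $i\notin J$ and all vectors $w$ supported in $I$;
\item[$(ii)$] $\#(J\cap[p])\le\max_q\big(\#(I\cap[q])-d^0(q,p)\big)$ for every $p$. The maximum is taken over $q=0$, $q=n$ and all $q$ with $a_q-a_{q+1}\ge\Gamma$.
\end{itemize}}

The lemma remains true for any larger $N$, since extra matrices $E_i$ may be taken zero.\medskip

\noindent\textbf{Proof of Theorem 6.1.}

\noindent\textbf{1.} \emph{Construction.} Fix singular value decompositions $G_k=U_ke^{a_k}V_k^T$, where $a_k=\mathrm{diag}(\log s_k(i))$. For $k\ge1$ put $R_k=V_k^TU_{k-1}$. The corner $R_k[p,q]$ is the matrix of the projection $U_{k-1}^q\to V_k^p$. Let $R_k^0\in{\cal R}_{\theta_k}$ be given by Lemma 6.4. Write its Bruhat decomposition
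$$R_k^0=L_kP_kW_k,$$
fixed once for each element of ${\cal R}_{\theta_k}$. Here $L_k$ is lower triangular, $P_k$ is a permutation matrix and $W_k$ is upper triangular. Put $L_0=\Id$. The corners of $R^0_k$ and $P_k$ have the same ranks, so the function $d^0_k$ associated with $P_k$ satisfies
$$d_k^0(q,p)\ge d_k(q,p). \eqno (6.2)$$

Let $\Lambda_k\ge1$ bound the condition numbers of the finitely many matrices that can occur as $L_k$ or $L_{k+1}$. Put
$$\varepsilon_k=\frac{\min(\theta_k,\theta_{k+1})}{20\sqrt n\,\Lambda_k},\qquad\Gamma_k=-2\log(\theta_k\theta_{k+1}).$$
We use Lemma 6.5 with the data $L_k,W_{k+1},P_{k+1},\varepsilon_k,\Gamma_k$. Its constants $N$ and $C$ can be chosen to depend only on $(\theta_k,\theta_{k+1})$. Set $T(\theta_k,\theta_{k+1})=(N+1)(1+\mu^*)$. Then the $k$-th block contains points $t_k=r_0<r_1<\dots<r_{N+1}$ of $\TT$ with $1\le r_{i+1}-r_i\le1+\mu^*$. Apply the lemma to $a=a_k$ and
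$$S_i=\Phi(r_i,t_k)V_ke^{-a_k/2},$$
and denote the resulting matrices by $K_k,K'_k,E_i,M_k,X_k$.

By Lemma 6.2 we insert the map $\Id+E_i$ at the time $r_i$ for $i=1,\dots,N$. This replaces $G_k$ by $U_ke^{a_k/2}M_ke^{a_k/2}V_k^T$. At the time $t_k$ we insert the composition of four maps. The first is $x\mapsto V_kR_k^0R_k^TV_k^Tx$. The other three, written in the coordinates $y=L_k^{-1}V_k^Tx$, are, in this order,
$$y\mapsto P_kK'_{k-1}P_k^Ty,\qquad y\mapsto g_k(y),\qquad y\mapsto K_ky.$$
Here $g_k$ is the map of Lemma 6.3 with
$$\varepsilon=\varepsilon_{k-1},\qquad\eta=\eta_k:=\prod_{i=0}^k\frac{s_i(n)}{s_i(1)}.$$
For $k=0$ the first three maps are the identity. All maps inserted in the $k$-th block are $c(\theta_k+\varepsilon_1(\theta_k))$-maps with an absolute constant $c$. This defines $f$, $\varepsilon(\theta)$ and $\bar\theta$.

For a solution of $(2.2)$, let $y_k$ be the coordinate vector just before $g_k$ is applied. By construction,
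$$z_k=g_k(y_k),\qquad w_k=e^{a_k}z_k,\qquad y_{k+1}=X_kw_k. \eqno (6.3)$$
The norms $|y_k|$ and $|x(t_k)|$ are comparable, with constants that depend only on $\theta_k$. Below, $C_k$ stands for various constants that depend only on $n$ and $(\theta_k,\theta_{k+1})$.\medskip

\noindent\textbf{2.} \emph{The effect of the dead zone.} For a vector $w$, let $w^*(q,j)$ be the $j$-th largest of the numbers $|w_1|,\dots,|w_q|$, and let $w^*(q,j)=0$ for $j>q$. Let $p$ be separated in block $k+1$ and $j\ge1$. Put
$$\rho_k(p,j)=\max_q\,w_k^*\big(q,\ j+d_{k+1}(q,p)\big),$$
where $q$ runs over the indices separated in block $k$. We claim that at least one of the following statements holds.
\begin{itemize}
\item[\textbf{A.}] $|y_{k+1}|\le C_k\,\rho_k(p,j)$.
\item[\textbf{B.}] At most $j-1$ of the first $p$ coordinates of $z_{k+1}$ exceed $\eta_{k+1}|y_{k+1}|$ in modulus.
\end{itemize}
Indeed, write $\rho=\rho_k(p,j)$, and let $I$ be the set of indices at which $w_k$ exceeds $\rho$ in modulus. For every separated $q$ we have $\#(I\cap[q])\le j-1+d_{k+1}(q,p)$. By $(6.2)$ and item $(ii)$ of Lemma 6.5, the corresponding set $J$ satisfies $\#(J\cap[p])\le j-1$. The part of $w_k$ outside $I$ has norm at most $\sqrt n\rho$. So item $(i)$ gives
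$$|(y_{k+1})_i|\le\frac{\varepsilon_k}2|y_{k+1}|+2C\sqrt n\,\rho,\qquad i\notin J.$$
If $|y_{k+1}|\le4C\sqrt n\,\rho/\varepsilon_k$, then \textbf{A} holds. Otherwise $|(y_{k+1})_i|\le\varepsilon_k|y_{k+1}|$ for all $i\notin J$, and Lemma 6.3 gives \textbf{B}.\medskip

\noindent\textbf{3.} \emph{Induction along the blocks.} Consider a solution that starts at $t_l$ and has $|y_l|\le1$. For $q$ separated in block $k$, let $\Sigma_k(q,j)$ be the largest weight of a route $p_l,\dots,p_k$ with $p_k\le q$ and cost at most $n-j$. If $j>q$, there is no such route and we set $\Sigma_k(q,j)=0$. If $j\le q$, the route $n,\dots,n,q$ shows that
$$\Sigma_k(q,j)\ge\prod_{i=l}^ks_i(n). \eqno (6.4)$$
We prove that
$$w_k^*(q,j)\le D_k\Sigma_k(q,j)\quad\mbox{for all separated $q$ and all $j$}, \eqno (6.5)$$
with $D_l=C_l$ and $D_{k+1}=C_kC_{k+1}D_k$.

Only $j\le q$ has to be considered. Let $i_1<\dots<i_j\le q$ be the positions of the $j$ largest among the first $q$ coordinates of $w_k$. Let $p$ be the least separated index with $p\ge i_j$. Then $j\le p\le q$ and $s_k(i_j)\le(\theta_k\theta_{k+1})^{-2n}s_k(p)$. Since $|z_k|\le|y_k|$, we get
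$$w_k^*(q,j)\le|(w_k)_{i_j}|\le C_ks_k(p)|y_k|. \eqno (6.6)$$
For $k=l$ this proves $(6.5)$, because the one-term route $p$ costs $n-p\le n-j$.

Let $k>l$, and assume $(6.5)$ for $k-1$. Apply Part 2 to the pair $(p,j)$, with $k-1$ in place of $k$.

In case \textbf{A}, inequality $(6.6)$ gives
$$w_k^*(q,j)\le C_{k-1}C_kD_{k-1}\,s_k(p)\max_{q'}\Sigma_{k-1}\big(q',\,j+d_k(q',p)\big).$$
Take a route counted on the right and append $p$ to it. Its last index was at most $q'$, so its cost increases by at most $d_k(q',p)$. The new route has cost at most $n-j$ and is counted in $\Sigma_k(q,j)$. This gives $(6.5)$.

In case \textbf{B}, one of the coordinates $i_1,\dots,i_j$ of $z_k$ is at most $\eta_k|y_k|$ in modulus. Hence $w_k^*(q,j)\le s_k(1)\eta_k|y_k|$. Moreover,
$$|y_k|\le C_{k-1}w_{k-1}^*(n,1)\le C_{k-1}D_{k-1}\prod_{i=l}^{k-1}s_i(1).$$
The choice of $\eta_k$ and $(6.4)$ give $(6.5)$ again.

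Finally, $|x(t_k)|\le C_{k-1}w_{k-1}^*(n,1)$ and $\Sigma_{k-1}(n,1)=S(l,k)$. By homogeneity, $(6.5)$ implies $(6.1)$. \hfill$\square$

\section{Stability and instability by first approximation}

We start with a remark on routes. An admissible route has at most $n-1$ nonzero defects. By $(4.1)$, the index can decrease only at these places, and its total increase does not exceed the cost. Therefore
$$\mbox{every admissible route splits into at most $2n-1$ runs.} \eqno (7.1)$$

\noindent\textbf{Theorem 7.1.} \emph{We have
$$\lim_{\delta\to0}\ \inf_{f\in\NN_\delta,\ f\ \mathrm{odd}}\lambda(f)=\kappa({\cal A}),\qquad
\lim_{\delta\to0}\ \inf_{f\in\NN_\delta}\lambda^*(f)=\beta({\cal A}),$$
$$\kappa^-({\cal A})\le\lim_{\delta\to0}\ \inf_{f\in\NN_\delta}\lambda(f)\le\kappa({\cal A}).$$
In the two equalities it is enough to use homogeneous perturbations with bijective solution maps. In the definitions of $\kappa$ and $\beta$, the supremum over $\theta$ is also the limit as $\theta\to0$.}\medskip

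\noindent\textbf{Proof.} Let $\ell(\delta)$ be the infimum of $\lambda(f)$ over odd $f\in\NN_\delta$. It is monotone in $\delta$; let $\ell$ be its limit. For the grid of Definition 4.3, the number $\delta$ in Theorem 5.1 does not depend on $l$ and $k$. Hence $\ell\ge\kappa_{\theta,T}-T^{-1}\log(4/\theta)$ for all $\theta$ and $T$, and so $\ell\ge\kappa({\cal A})$.

For $\theta\le\bar\theta$ and large $T$, Theorem 6.1 and $(2.3)$ give a homogeneous $f\in\NN_{\varepsilon(\theta)}$ with
$$\lambda(f)\le\kappa_{\theta,T}+T^{-1}\log C(\theta,\theta).$$
Thus $\ell(\varepsilon(\theta))\le\liminf_{T\to\infty}\kappa_{\theta,T}$. Letting $\theta\to0$, we obtain the first equality and the assertions about it. The two-sided estimate follows in the same way from the last statement of Theorem 5.1.

Runs are simple routes. So Theorem 5.1 gives $\lambda^*(f)\ge\beta_{\theta,T}-T^{-1}\log(4/\theta)$ for all sufficiently small $f$. Conversely, for $\gamma>0$ there is $c$ such that $\log B(N)\le(\beta_{\theta,T}+\gamma)NT+c$ for all $N$. By $(7.1)$,
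$$\log S(l,l+N)\le(\beta_{\theta,T}+\gamma)NT+(2n-1)|c|.$$
Hence the perturbation of Theorem 6.1 satisfies $\lambda^*(f)\le\beta_{\theta,T}+T^{-1}\log C(\theta,\theta)$. We conclude as before. \hfill$\square$\medskip

\noindent\textbf{Lemma 7.2.} \emph{Fix $\theta$ and $T$. Suppose that for every $p$ either there is an infinite $p$-run, or the longest $p$-run starting at block $i$ has length $o(i)$. Let $p_*$ be the least index that has an infinite run. Then
$$\kappa^-_{\theta,T}=\kappa_{\theta,T}=\limsup_{k\to\infty}\frac1{kT}\sum_{i<k}\log s_i(p_*).$$}

\noindent\textbf{Proof.} The index $p_*$ exists because $n$ has an infinite run. The numbers $\log s_i(p)$ are bounded. By $(7.1)$, an admissible route on the first $k$ blocks takes values below $p_*$ on only $o(k)$ blocks. So the logarithm of its weight is at most $\sum_{i<k}\log s_i(p_*)+o(k)$. The route that equals $n$ until an infinite $p_*$-run begins, and $p_*$ afterwards, is simple. It attains this bound. \hfill$\square$\medskip

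\noindent\textbf{Proof of Theorem 4.4.}

\noindent\textbf{1.} \emph{Positive exponents.} If $\kappa({\cal A})>0$, choose $\theta$ and $T$ with $\kappa_{\theta,T}>T^{-1}\log(4/\theta)$. The factor of $\rho$ in $(5.1)$, with $l=0$, is then unbounded in $k$. So for every small odd $f$ there are solutions that start arbitrarily close to zero and leave the unit ball. If $\kappa^-({\cal A})>0$, the same holds for every small $f$. If $\beta({\cal A})>0$, apply Theorem 5.1 to long runs of large weight. It gives such solutions with varying initial times, which contradicts uniform stability.\medskip

\noindent\textbf{2.} \emph{Nonpositive exponents.} Let $\kappa({\cal A})\le0$ and $\delta>0$. Take $\gamma=\delta/(2c)$ with $c$ from Lemma 3.3. By Theorem 7.1 there is a homogeneous $f\in\NN_{\delta/2}$ with bijective solution maps and $\lambda(f)<\gamma$. Lemma 3.3 turns it into a homogeneous $\widetilde f\in\NN_\delta$ with $\lambda(\widetilde f)<0$. The zero solution is then exponentially stable. If $\beta({\cal A})\le0$, the same argument with $\lambda^*$ gives uniform exponential stability. This proves $(a)$, $(b)$ and $(c)$.\medskip

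\noindent\textbf{3.} \emph{Proof of $(d)$.} For $n\le2$ every admissible route is simple. In the other cases we check the hypothesis of Lemma 7.2 for all integers $T$ and all $\theta=1/j\le1/10$. This suffices by the last assertion of Theorem 7.1. Note that $t_k=kT$.

If ${\cal A}$ is almost periodic, so is the sequence $(G_k)$. Suppose that there are arbitrarily long $p$-runs. Almost periods are relatively dense, so every finite piece $G_0,\dots,G_N$ is a limit of pieces that lie in $p$-runs. The conditions defining a run are closed. Hence the whole sequence is a $p$-run. Otherwise the $p$-runs have bounded length.

If ${\cal A}$ is stationary, so is $(G_k)$. Consider the set of $k$ such that $p,p$ is not a run on the blocks $k,k+1$. By Birkhoff's theorem, almost surely this set is either empty or has a positive density. In the second case its gaps near $k$ have length $o(k)$. \hfill$\square$\medskip

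\noindent\textbf{Proof of Theorem 4.5.}

\noindent\textbf{1.} We first construct a homogeneous $f_0$ with $\lambda(f_0)\le\kappa({\cal A})$ and with $\sup_x|f_0(t,x)|/|x|\to0$ as $t\to\infty$.

Take $\bar\theta\ge\theta^{(1)}>\theta^{(2)}>\dots\to0$. Choose $T_m\ge\mu^*$ so that, for $\theta'\in\{\theta^{(m)},\theta^{(m+1)}\}$,
$$T_m\ge T(\theta^{(m)},\theta'),\qquad\log\frac{4C(\theta^{(m)},\theta')}{\theta^{(m)}}\le\frac{T_m}m. \eqno (7.2)$$
Let $\delta_m$ be the number given by Theorem 5.1 for tolerances at least $\theta^{(m)}$ and blocks of length at most $2\max(T_1,\dots,T_m)$. By Theorem 7.1 there are an odd $f_m\in\NN_{\delta_m}$ and a time $\tau_m$ such that
$$m_{f_m}(t,0)\le e^{(\kappa({\cal A})+1/m)t}\quad\mbox{for}\quad t\ge\tau_m.$$

Now build a grid in stages. Stage $m$ consists of blocks of length between $T_m$ and $2T_m$, with tolerance $\theta^{(m)}$. We make the stages so long that, for $m\ge2$, stage $m$ begins after the time $\max(\tau_m,mT_m)$. Let $f_0$ be given by Theorem 6.1 for this grid.

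Let $t_k$ belong to stage $m\ge2$. Theorem 5.1, applied to $f_m$ on this grid, bounds $S(0,k)$ from above. Together with $(6.1)$ and $(7.2)$ it gives
$$m_{f_0}(t_k,0)\le m_{f_m}(t_k,0)\prod_{i<k}\frac{4C(\theta_i,\theta_{i+1})}{\theta_i}\le e^{(\kappa({\cal A})+o(1))t_k}.$$
Since $t_{k+1}-t_k=o(t_k)$, we get $\lambda(f_0)\le\kappa({\cal A})<0$. The size of $f_0$ tends to zero because $\varepsilon(\theta_k)\to0$.\medskip

\noindent\textbf{2.} Take a smooth $\zeta:\RR\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put
$$f(t,x)=\zeta(e^{t^2}|x|)f_0(t,x).$$
This map is odd and smooth in $x$. It is nonzero only where $t^2\ge\log(1/|x|)$, so it is $o(|x|)$ uniformly in $t$.

Fix an initial time $s$, and consider a solution with $|x(s)|=e^{-u}$, $u\ge1$. By $(2.3)$ there is a time $t^*=O(\sqrt u)$, $t^*\ge s$, after which $|x(t)|\ge2e^{-t^2}$. From then on $x$ solves the system with $f_0$. The solution maps of that system are bijective, so for $t\ge t^*$ the function $x$ coincides with one of its solutions issued at time $0$. By $(2.3)$ the initial value of that solution has norm at most $e^{-u+2c_0t^*}$. Hence, for some $\gamma>0$ and $c\ge1$,
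$$|x(t)|\le e^{-u+c_0t^*}\quad(s\le t\le t^*),\qquad|x(t)|\le c\,e^{-u+2c_0t^*}e^{-\gamma t}\quad(t\ge t^*).$$
Since $-u+2c_0t^*\to-\infty$ as $u\to\infty$, the zero solution is asymptotically stable. \hfill$\square$\medskip

Our last example shows that, for $n\ge3$, oddness cannot be removed from Theorem 4.4$(b)$ without an assumption such as those in $(d)$.\medskip

\noindent\textbf{Example 7.3.} Let $\TT=[0,\infty)$, $\tau_j=(3/2)^j$ and ${\cal A}(t)=c(t)\,\mathrm{diag}(1,1,-1)$. The continuous function $c$ takes values in $[0,1]$. It vanishes on the pauses $[\tau_j,\tau_j+j]$ for large $j$, and equals $1$ at distance at least $1$ from them. Consider the route that takes the value $2$ on the two intervals between pauses that precede $\tau_{j+1}$, and the value $3$ elsewhere. It costs $2$, so
$$\kappa({\cal A})\ge1-2(2/3)^2=1/9.$$
Thus the zero solution is unstable under all small odd perturbations.

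Now fix $\delta>0$. Let $f\in\NN_\delta$ act only during the pauses, preserve $|x|$, and move points along the meridians towards $e_3$. For large $j$ we can arrange that the $j$-th pause carries every direction at an angle at least $\pi/4$ from $-e_3$ to within the angle $e^{-2\tau_j}$ of $e_3$.

Write $x=(x',x_3)$ and let $|x(0)|\le1$. Suppose that $x_3\ge-\nu$ before the $j$-th pause, where $\nu\ge e^{-\tau_j}$. Points within the angle $\pi/4$ of $-e_3$ have norm at most $\sqrt2\nu$. All other points have norm at most $e^{\tau_j}$ and are carried close to $e_3$. So after the pause $|x'|\le\sqrt2\nu$ and $x_3\ge-\sqrt2\nu$. By induction we may take $\nu=e^{-\tau_j+o(\tau_j)}$. Hence
$$|x'(t)|\le e^{t-2\tau_j+o(t)}\le e^{-t/3+o(t)}$$
between the $j$-th pause and the next one. The coordinate $x_3$ decays with rate $1$ between pauses, and pauses preserve the norm. Therefore $\lambda(f)\le-1/3$, and the system is not unstable by first approximation.

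\section*{Appendix. Proof of Lemma 6.5}

Suppose that the lemma is false. Then for every $N$ there are $a$ and $S_1,\dots,S_N$ for which its conclusion fails with $C=N$. We omit the index $N$. All limits are taken as $N\to\infty$ along a subsequence. We shall find matrices $K,K',E_i$ that do satisfy the conclusion for large $N$.

We may assume that each difference $a_q-a_{q+1}$ has a finite limit or tends to $+\infty$. Let $Q$ consist of $0$, $n$ and the indices of the second kind. For large $N$, all elements of $Q$ take part in the maximum in $(ii)$. The set $Q$ cuts $[n]$ into intervals, which we call \emph{clusters}. Write $a=\bar a+a^\circ$, where $\bar a$ is constant on clusters and $a^\circ$ converges. We keep the notation $a^\circ$ for the limit.

Let ${\cal D}$ and ${\cal P}$ be the groups of invertible block diagonal and block upper triangular matrices with respect to the clusters. For a triangular or block triangular matrix $Y$, let $Y_0$ be its block diagonal part.\medskip

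\noindent\textbf{Step 1.} \emph{There is a complete flag $\mathfrak f$ in $\RR^n$ with the following property. If a matrix $Z$ preserves $\mathfrak f$, then one can choose $E_i$ so that $\max_i|E_i|\to0$ and $M\to e^Z$.}\medskip

Write $S_i=O_i'D_iO_i^T$, where $O_i,O_i'$ are orthogonal and $D_i$ is positive diagonal with nondecreasing entries. If $Z'$ is upper triangular, conjugation by $D_i$ does not increase the moduli of its entries. Hence
$$|S_iO_iZ'O_i^TS_i^{-1}|\le\sqrt n\,|Z'|. \eqno (A.1)$$

The group $O(n)$ can be covered by at most $\sqrt N$ balls whose radii tend to zero. One of them contains $N'\ge\sqrt N$ of the matrices $O_i$. Along a subsequence the centers of these balls converge to some $O$. Let $\mathfrak f$ be the image of the standard flag under $O$.

If $Z$ preserves $\mathfrak f$, then $Z'=O^TZO$ is upper triangular. Put $E_i=S_iO_iZ'O_i^TS_i^{-1}/N'$ for the $N'$ selected indices, and $E_i=0$ for the others. By $(A.1)$, $\max|E_i|\to0$. The matrix $M$ is a product of $N'$ factors $\Id+(Z+o(1))/N'$, with a uniform $o(1)$. So $M\to e^Z$.\medskip

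\noindent\textbf{Step 2.} \emph{Possible limits of $X$.} By the Bruhat decomposition, $\mathfrak f=H\mathfrak f'$, where $H$ is upper triangular and $\mathfrak f'$ is a flag of coordinate subspaces. Let ${\cal B}$ be the stabilizer of $\mathfrak f'$ in ${\cal D}$. Take $b\in{\cal B}$ with positive diagonal. It has a real logarithm that preserves $\mathfrak f'$. By Step 1 we can arrange that $M\to HbH^{-1}\in{\cal P}$.

For large $N$ the matrix $M$ has a block Gauss decomposition $M=M_-M_dM_+$, with unipotent outer factors. Here $M_-\to\Id$, $M_d\to H_0bH_0^{-1}$, and $M_+$ is bounded. The gaps between clusters tend to infinity, so
$$\widetilde M_-:=e^{a/2}M_-e^{-a/2}\to\Id,\qquad\widetilde M_+:=e^{-a/2}M_+e^{a/2}\to\Id.$$
Since $e^{\bar a}$ commutes with ${\cal D}$,
$$e^{a/2}Me^{a/2}=\widetilde M_-\,e^{a^\circ/2}M_de^{a^\circ/2}\,e^{\bar a}\,\widetilde M_+.$$

Fix $F\in{\cal D}$ with $|F-\Id|<\varepsilon$, and $\Xi\in{\cal P}$ with $\Xi_0=\Id$. Put
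$$K=L^{-1}\widetilde M_+^{-1}L\cdot F\cdot e^{-\bar a}\Xi e^{\bar a}.$$
Then $K\to F$, and $e^{\bar a}Le^{-\bar a}\to L_0$. Therefore
$$We^{a/2}Me^{a/2}LKe^{-a}\ \longrightarrow\ We^{a^\circ/2}H_0bH_0^{-1}e^{a^\circ/2}L_0\,F\,\Xi\,e^{-a^\circ}.$$
As $\Xi$ varies, this limit runs over all matrices of ${\cal P}$ with a given block diagonal part.

We conclude that there are fixed $h,h'\in{\cal D}$ with the following property. Let $K',F'\in{\cal D}$ be close enough to $\Id$, and let $b\in{\cal B}$ have positive diagonal. Then every matrix of ${\cal P}$ with the block diagonal part
$$K'h\,b\,h'F' \eqno (A.2)$$
is the limit of $P^{-1}X$ for some choice of $K$ and $E_i$ that is allowed for large $N$.\medskip

\noindent\textbf{Step 3.} \emph{Choice of the limit.} For $s>1$ put $\Delta_s=\mathrm{diag}(s^{\pi(1)},\dots,s^{\pi(n)})$. Let ${\cal U}\subset{\cal D}$ be the group of matrices $u$ with unit diagonal such that $u_{ij}=0$ whenever $\pi(i)<\pi(j)$. For $u\in{\cal U}$ we have $\Delta_s^{-1}u\Delta_s\to\Id$ as $s\to\infty$.

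By the LU decomposition in each cluster, there is a permutation matrix $\omega\in{\cal D}$ such that ${\cal U}\omega{\cal B}$ is dense in ${\cal D}$. So we can fix $K'$ close to $\Id$ with $K'h=u\omega b_1$, where $u\in{\cal U}$ and $b_1\in{\cal B}$. The matrix $b=b_1^{-1}\omega^{-1}\Delta_s\omega b_1$ lies in ${\cal B}$ and has positive diagonal. With this $b$, the product $(A.2)$ equals
$$\Delta_s\,(\Delta_s^{-1}u\Delta_s)\,h''F',\qquad h''=\omega b_1h'.$$

Call $Y\in{\cal P}$ \emph{generic} if each of its submatrices has the largest rank possible in ${\cal P}$. Generic matrices are dense in ${\cal P}$. Fix one with $Y_0$ close to $h''$. For all large $s$ the matrix
$$F'=(h'')^{-1}(\Delta_s^{-1}u^{-1}\Delta_s)Y_0$$
is close to $\Id$, and with this $F'$ the product $(A.2)$ equals $\Delta_sY_0$. Thus, for every sufficiently large fixed $s$, we can arrange that
$$X\to X_\infty:=P\Delta_sY=\mathrm{diag}(s,s^2,\dots,s^n)\,PY.$$

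\noindent\textbf{Step 4.} \emph{Verification of $(i)$.} Given $I$, let ${\cal V}$ be the image under $PY$ of the space of vectors supported in $I$. Let $J$ be the set of those $i$ for which the coordinate $v_i$, as a function on ${\cal V}$, is not a linear combination of $v_{i+1},\dots,v_n$. For $i\notin J$ and $v\in{\cal V}$ we have $|v_i|\le c_Y\max_{j>i}|v_j|$, where $c_Y$ depends only on $Y$. Hence
$$|(X_\infty w)_i|\le\frac{c_Y}s|X_\infty w|$$
for $i\notin J$ and $w$ supported in $I$. Fix $s$ so large that also $c_Y/s\le\varepsilon/4$. Since $X_\infty$ is invertible, $(i)$ holds for large $N$. The bound $|X|\le N$ also holds for large $N$.\medskip

\noindent\textbf{Step 5.} \emph{Verification of $(ii)$.} We have $\#J=\#I$. The number $\#(J\setminus[p])$ is the rank of the submatrix of $Y$ with rows $\{i:\pi(i)>p\}$ and columns $I$. Since $Y$ is generic, the Frobenius--K\"onig theorem [20] says that this rank is the least number of rows and columns that cover all the entries of the submatrix that may be nonzero in ${\cal P}$.

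Consider such a cover. If it contains all rows, put $q=n$. Otherwise take the first cluster that contains an omitted row, and let $q\in Q$ be the index just before this cluster. In both cases the cover contains all the $d^0(q,p)$ rows that lie in $[q]$, and all the columns in $I\setminus[q]$. Therefore
$$\#(J\setminus[p])\ge\min_{q\in Q}\big(d^0(q,p)+\#(I\setminus[q])\big).$$
Subtracting this from $\#J=\#I$ gives $(ii)$.

So the conclusion of the lemma holds for large $N$ in our subsequence, a contradiction. \hfill$\square$

\end{document}
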